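\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the Katz--Tao bounds]{A short proof of the Katz--Tao
bounds on arithmetic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each of $a$, $b$, $a+b$ takes at most $N$ values as $(a,b)$ runs
over a set $G$ of pairs from an abelian group. Katz and Tao showed that $a-b$
then takes at most $N^{2-\frac16}$ values, and at most $N^{2-\frac14}$ if
$a+2b$ also takes at most $N$ values. We give a short proof of both bounds,
with constant $1$ and in every abelian group. The only configuration we count
consists of two elements of $G$ with the same sum, and the only tools are the
inequalities of Cauchy--Schwarz and H\"older.
\end{abstract}

\maketitle

\section{Introduction}

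Throughout, $Z$ is an arbitrary abelian group, $N \geq 1$ is an integer, and
$G \subset A \times B$, where $A, B \subset Z$ are finite and
\begin{equation}\label{ab}
\# A \leq N, \qquad \# B \leq N.
\end{equation}
We wish to know how large the set of differences
\[
\Delta = \{ a-b : (a,b) \in G \}
\]
can be when there are few sums, that is, when
\begin{equation}\label{c}
\# C \leq N, \qquad C = \{ a+b : (a,b) \in G \}.
\end{equation}
Bourgain \cite{B} lowered the obvious bound $N^2$ to $N^{2-\frac1{13}}$, and
Katz and Tao \cite{KT1} then proved the theorem below. This note gives a
simpler proof of it.

\begin{theorem}[Katz--Tao]\label{main}
If \eqref{ab} and \eqref{c} hold, then
\begin{equation}\label{six}
\# \Delta \leq N^{2-\frac16}.
\end{equation}
If moreover
\begin{equation}\label{d}
\# D \leq N, \qquad D = \{ a+2b : (a,b) \in G \},
\end{equation}
then
\begin{equation}\label{four}
\# \Delta \leq N^{2-\frac14}.
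\end{equation}
\end{theorem}

The theorem was motivated by the Kakeya problem. Using Bourgain's slicing
argument, Katz and Tao deduced from it that a Besicovitch set in
$\mathbb{R}^n$ has Minkowski dimension at least $(4n+3)/7$ and Hausdorff
dimension at least $(6n+5)/11$. We have nothing to add to that deduction.

The proof of \eqref{six} in \cite{KT1} starts from two elements of $G$ with
the same first coordinate, and links four such objects into a chain. The
chains are counted from below by a lemma whose proof combines induction, a
popularity argument and the tensor power trick. Ruzsa \cite{R} transferred the
result to Shannon entropy, and Lau and Nair \cite{LN} gave a direct entropy
proof based on an entropy version of that lemma. The entropy argument for
\eqref{six} that is described in \cite{F} uses a grid of six elements of $G$.

We start instead from two elements $(a,b)$, $(a',b')$ of $G$ with the same
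\emph{sum}, and build nothing larger. The equation $a+b=a'+b'$ can be
rearranged in two ways,
\[
a-a' = b'-b \qquad\text{and}\qquad a-b' = a'-b,
\]
and the two quantities so obtained add up to $a-b$. Once $G$ has been thinned
so that its differences are distinct, these two quantities therefore determine
the whole configuration, and \eqref{six} follows from one application of
H\"older's inequality. No chains, refinements, tensor powers or entropy are
needed. We have not seen this argument elsewhere.

Several of its ingredients are borrowed. The thinning of $G$ and the count of
pairs by Cauchy--Schwarz are from \cite{KT1}. The identity $a-b'=a'-b$ already
underlies Bourgain's argument (see \cite[Section 3]{KT3}). The closest earlier
work is \cite[Section 3]{KT2}, where Katz and Tao reprove \eqref{four}, up to a
constant, by applying a popularity argument to a linear form $\nu$ that can be
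computed from either of two pairs of projections. Our three forms are all
chosen to have this property, and our proof of \eqref{four} is a version of
their argument with weights in place of popularity. That bound already had a
short proof; the gain here is that it comes from the same configuration and the
same lemma as \eqref{six}. The lemma is a standard double count, which does the
job of submodularity in entropy proofs. H\"older's inequality is used with
reciprocal weights, as in a familiar lower bound for the number of walks of
length three in a bipartite graph.

The exponent in \eqref{six} is now known not to be optimal. It was lowered in
2026 by Tomar (as reported in \cite{F}) and then by Farnamfar \cite{F}, who
reaches $1.8264\ldots$ in every abelian group. Those proofs rest on large
computer-checked combinations of entropy inequalities, and we do not recover
their exponents. On the other side, examples show that the exponent cannot go
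below $1.778$ in \eqref{six} \cite{L}, or below $1.66$ in \eqref{four}
\cite{GGTW}. None of the results cited above is used in what follows.

\section{A counting lemma}

\begin{lemma}\label{count}
Let $P$, $Q$ be finite sets, let $\phi: P \to Z$ and $\psi: Q \to Z$ be maps,
and put $r(z) = \#\{ p \in P : \phi(p) = z \}$. If $W \subset P \times Q$ is a
set of solutions of $\phi(p) = \psi(q)$, then
\[
\sum_{(p,q) \in W} \frac{1}{r(\phi(p))} \leq \# Q.
\]
\end{lemma}

\begin{proof}
Each $q$ that occurs in $W$ occurs in at most $r(\psi(q))$ terms, and each of
these terms equals $1/r(\psi(q))$.
\end{proof}

\section{Proof of \eqref{six}}\label{first}

Keep just one pair of $G$ for each element of $\Delta$. This preserves
$\Delta$ and all the hypotheses, so we may suppose that $G$ is nonempty, that
$\# G = \# \Delta$, and that
\begin{equation}\label{one}
\text{a pair } (a,b) \in G \text{ is determined by } a-b.
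\end{equation}
Let
\[
V = \{ (a,b,a',b') : (a,b), (a',b') \in G,\ a+b = a'+b' \}.
\]
If $m(c)$ is the number of pairs of $G$ with sum $c$, then Cauchy--Schwarz and
\eqref{c} give
\begin{equation}\label{lower}
(\# G)^2 = \Big( \sum_{c \in C} m(c) \Big)^2
\leq N \sum_{c \in C} m(c)^2 = N \, \# V.
\end{equation}

On $V$ consider the two functions
\[
x = a-a' = b'-b, \qquad y = a-b' = a'-b.
\]
For $z \in Z$, let $r(z)$ and $s(z)$ be the numbers of pairs with difference
$z$ in $A \times A$ and in $A \times B$ respectively. By \eqref{ab}, each of
$r$, $s$ has total sum at most $N^2$. Apply Lemma \ref{count} to the equation
$a-a'=b'-b$, with $p=(a,a') \in A \times A$ and $q=(b,b') \in B \times B$.
Apply it again to $a-b'=a'-b$, with $p=(a,b')$ and $q=(a',b)$, both in
$A \times B$. This gives
\begin{equation}\label{recip}
\sum_V \frac{1}{r(x)} \leq N^2, \qquad \sum_V \frac{1}{s(y)} \leq N^2.
\end{equation}

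Since $x+y = a-b$, the pair $(x,y)$ determines $(a,b)$ by \eqref{one}, and
hence also $a'=a-x$ and $b'=b+x$. Thus no value of $(x,y)$ occurs twice on
$V$, and
\begin{equation}\label{prod}
\sum_V r(x)s(y) \leq \Big( \sum_{z \in Z} r(z) \Big)
\Big( \sum_{z \in Z} s(z) \Big) \leq N^4.
\end{equation}
The three summands in \eqref{recip} and \eqref{prod} have product $1$, so by
H\"older's inequality
\[
(\# V)^3 \leq \Big( \sum_V \frac{1}{r(x)} \Big)
\Big( \sum_V \frac{1}{s(y)} \Big)
\Big( \sum_V r(x)s(y) \Big) \leq N^8.
\]
Now \eqref{lower} gives $(\# G)^2 \leq N^{11/3}$, which is \eqref{six}. \qed

\section{Proof of \eqref{four}}

Take $G$ and $V$ as in Section \ref{first}, and write $d' = a'+2b' \in D$.
Because $a-a'=b'-b$ on $V$, we have there
\[
w := 2a-a' = d'-2b.
\]
Let $t(z)$ be the number of pairs $(a,a') \in A \times A$ with $2a-a'=z$, so
that $t$ has total sum at most $N^2$. An element of $V$ is determined by
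$p=(a,a') \in A \times A$ and $q=(d',b) \in D \times B$, since $b'=a+b-a'$.
Lemma \ref{count}, with \eqref{ab} and \eqref{d}, therefore gives
\[
\sum_V \frac{1}{t(w)} \leq N^2.
\]

Since $w-b' = 2a-(a'+b') = a-b$, the pair $(w,b')$ determines $(a,b)$ by
\eqref{one}, and hence also $a'=2a-w$. Thus each value of $w$ occurs at most
$\# B \leq N$ times on $V$, and
\[
\sum_V t(w) \leq N \sum_{z \in Z} t(z) \leq N^3.
\]
By Cauchy--Schwarz,
\[
(\# V)^2 \leq \Big( \sum_V \frac{1}{t(w)} \Big) \Big( \sum_V t(w) \Big)
\leq N^5.
\]
Now \eqref{lower} gives $(\# G)^2 \leq N^{7/2}$, which is \eqref{four}. \qed

\begin{thebibliography}{9}

\bibitem{B} J. Bourgain, \emph{On the dimension of Kakeya sets and related
maximal inequalities}, Geom. Funct. Anal. \textbf{9} (1999), 256--282.

\bibitem{F} A. Farnamfar, \emph{A new record for the Katz--Tao sum--difference
exponent}, arXiv:2611.19594.

\bibitem{GGTW} B. Georgiev, J. G\'omez-Serrano, T. Tao and A. Z. Wagner,
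\emph{Mathematical exploration and discovery at scale}, preprint, 2025.

\bibitem{KT1} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections,
and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999),
625--630.

\bibitem{KT2} N. H. Katz and T. Tao, \emph{New bounds for Kakeya problems},
J. Anal. Math. \textbf{87} (2002), 231--263; arXiv:math/0102135.

\bibitem{KT3} N. H. Katz and T. Tao, \emph{Recent progress on the Kakeya
conjecture}, arXiv:math/0010069.

\bibitem{LN} C. W. Lau and C. Nair, \emph{Information inequalities via ideas
from additive combinatorics}, arXiv:2312.11017.

\bibitem{L} M. Lemm, \emph{New counterexamples for sums-differences}, Proc.
Amer. Math. Soc. \textbf{143} (2015), 3863--3868.

\bibitem{R} I. Z. Ruzsa, \emph{Sumsets and entropy}, Random Structures
Algorithms \textbf{34} (2009), 1--10.

\end{thebibliography}

\end{document}
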